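\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bE}{{\mathbb{E}}}
\newcommand{\bH}{{\mathbb{H}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\Wmax}{\mathcal{W}^{\max}}
\newcommand{\Wmin}{\mathcal{W}^{\min}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
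\renewcommand{\thetheoremx}{\Alph{theoremx}}

\title[Dilation constants of convex bodies]{On the largest dilation constant of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dilation constant of a convex body $K\subseteq\bR^d$ is the least $\alpha$ for which all tuples of self-adjoint matrices with numerical range in $K$ dilate to commuting tuples with spectrum in one translate of $\alpha K$. It is known to be at most $d$ for symmetric bodies and at most $d+2$ in general. We prove that the optimal bound is $d$ for all convex bodies, and that only ellipsoids attain it. In fact, a body at Banach--Mazur distance $\delta$ from the Euclidean ball has dilation constant at most $d-\frac{1}{12}(1-\delta^{-1})$. For polytopes with $N$ vertices or $N$ facets, we obtain the bound $d+2-d/(72\log(4N/d))$, where the saving is optimal up to a factor of order $\log\log(N/d)$.
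\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A compression of commuting self-adjoint operators has its joint numerical range inside the convex hull of their joint spectrum. The converse holds only after the convex set is enlarged, and the size of this enlargement governs several problems. It bounds the error in the semidefinite relaxation of spectrahedral containment \cite{BN,HKM,HKMS}, it measures how far positive maps on an operator system are from being completely positive \cite{DDSS,FNT}, and it determines the amount of noise that makes quantum measurements compatible \cite{BlN}.

Let $K\subseteq\bR^d$ be a convex body. We write $\Wmax(K)$ for the $d$-tuples of self-adjoint matrices with numerical range in $K$, and $\Wmin(K)$ for those that dilate to commuting self-adjoint tuples with joint spectrum in $K$. Since a general body has no preferred origin, the centre of the enlargement must be chosen as well. We therefore define the \emph{dilation constant} of $K$ to be the affine invariant
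\[
    \theta_*(K)=\inf\left\{\alpha\geq1 : \Wmax(K)\subseteq\Wmin(c+\alpha(K-c))\text{ for some }c\in K\right\}.
\]
Our subject is the largest value that $\theta_*(K)$ can take in a given dimension.

For symmetric bodies, this value is known. Davidson--Dor-On--Shalit--Solel obtained the upper bound $d$ under certain symmetry assumptions, and showed that the Euclidean ball requires it \cite{DDSS}. Fritz--Netzer--Thom proved the bound $d$ for every centrally symmetric body \cite[Section 5]{FNT}. Passer--Shalit--Solel computed the constants of all $\ell^p$-balls, and proved that $\Wmax(K)=\Wmin(K)$ exactly when $K$ is a simplex \cite{PSS}. Scaling constants of prisms were studied recently in \cite{FMMS}.

Without symmetry, the best general estimate that we know of is $\theta_*(K)\leq d+2$ \cite[Section 5]{FNT}. One obtains it by fitting a simplex between $K$ and a homothetic copy of $K$; see also \cite{Las}. This leaves open whether a non-symmetric body can be worse than the ball. Simplices cannot rule this out, as no triangle fits between a regular pentagon and a copy of twice its size \cite{FMRWY}. Our first result closes the gap.

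\begin{theoremx}\label{t:a}
    Every convex body $K\subseteq\bR^d$ contains a point $c$ with the following property. If $X\in B(\cH)^d$ is a tuple of self-adjoint operators with numerical range in $K$, then there are a Hilbert space $\cK\supseteq\cH$ and a commuting self-adjoint tuple $Z\in B(\cK)^d$, with joint spectrum in $c+d(K-c)$, such that
    \[
        X_i=P_\cH Z_i|_\cH,\qquad i=1,\ldots,d.
    \]
    In particular, $\theta_*(K)\leq d$.
\end{theoremx}

Next, we identify the extremal bodies and those that come close. Let $\delta(K)$ be the Banach--Mazur distance from $K$ to the Euclidean ball, that is, the least $\lambda$ such that $K$ contains an ellipsoid $F$ and lies in a translate of $\lambda F$.

\begin{theoremx}\label{t:b}
    Every convex body $K\subseteq\bR^d$ satisfies
    \[
        \theta_*(K)\leq d-\frac{1}{12}\left(1-\frac{1}{\delta(K)}\right).
    \]
    Moreover, $\theta_*(K)=d$ if and only if $K$ is an ellipsoid.
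\end{theoremx}

Thus, for small $\eps$, a body whose dilation constant is $d-\eps$ lies within distance $1+O(\eps)$ of the ball, uniformly in $d$. This rate is optimal in every dimension $d\geq2$, since $\frac1{12}$ cannot be replaced by any number greater than $2$ (Proposition \ref{p:rate}).

Finally, we consider polytopes. Although the cube has dilation constant $\sqrt d$ \cite{PSS}, it turns out that polytopes with $O(d)$ facets can reach any fixed fraction of the maximum. The following describes how that fraction depends on the number of facets.

\begin{theoremx}\label{t:c}
    Dilation constants of polytopes obey the following estimates.
    \begin{enumerate}[{\rm (i)}]
        \item If a $d$-dimensional polytope $K$ has at most $N$ vertices or at most $N$ facets, then
        \[
            \theta_*(K)\leq d+2-\frac{d}{72\log(4N/d)}.
        \]
        \item Let $k\geq2$ and $\ell\geq1$ be integers, and put $d=\ell(k+1)-1$. There is a $d$-dimensional polytope $K$ with at most $d(1+\sqrt{2k})^k$ vertices and $\theta_*(K)\geq d-3d/k$. The same is true with facets in place of vertices.
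    \end{enumerate}
\end{theoremx}

For $N=d(1+\sqrt{2k})^k$, the quantity $\log(4N/d)$ has order $k\log k$. Hence, the term subtracted in (i) is optimal up to a factor of order $\log\log(N/d)$. We do not know whether this factor can be removed.

All three theorems come from studying traces of linear maps that preserve the cone over $K$. The Perron--Frobenius theorem bounds such a trace from below, and a minimax argument turns this bound into the centre $c$ of Theorem \ref{t:a}. The maps that obstruct a dilation have the additional property of factoring through positive semidefinite matrices. This supplies the Euclidean structures behind Theorems \ref{t:b} and \ref{t:c}. The duality between cones of maps that we use is standard (see, for instance, \cite{AM}), and factorization of positive maps through Lorentz cones is studied in \cite{ALM}. For normed spaces, the relation between minimal and maximal operator space structures and Hilbert space factorization is classical \cite[Chapter 3]{Pis}.

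Section \ref{s:prelim} fixes notation and states the results that we quote. Theorem \ref{t:a} is proved in Subsection \ref{ss:universal}. Subsection \ref{ss:formula} gives an exact formula for $\theta_*(K)$, from which Theorems \ref{t:b} and \ref{t:c} are derived in Subsections \ref{ss:extremal} and \ref{ss:polytopes}. Appendix \ref{s:regular} contains a normal form for factorizations, and Appendix \ref{s:round} contains the geometric estimate needed for Theorem \ref{t:b}.

\section{Preliminaries}\label{s:prelim}

A \emph{convex body} is a compact convex set with non-empty interior. We denote the closed Euclidean unit ball of $\bR^d$ by $\bB_d$, the real space of self-adjoint $n\times n$ complex matrices by $\bH_n$, and its positive semidefinite cone by $\bH_n^+$. The Hilbert--Schmidt norm is written $\|\cdot\|_2$.

Let $X\in B(\cH)^d$ be a tuple of self-adjoint operators. Its \emph{numerical range} consists of the points $(\langle X_ih,h\rangle)_{i=1}^d$, where $h\in\cH$ is a unit vector. For an affine function $f(x)=a_0+\sum_ia_ix_i$, we put $f(X)=a_0I+\sum_ia_iX_i$. If the numerical range lies in $K$ and $f\geq0$ on $K$, then $f(X)\geq0$. A tuple $X\in\bH_n^d$ belongs to $\Wmin(K)$ precisely when it is a finite sum
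\begin{equation}\label{eq:wmin}
    X=\sum_jv_j\otimes P_j,\qquad v_j\in K,\quad P_j\in\bH_n^+,\quad\sum_jP_j=I.
\end{equation}
We refer to \cite{DDSS,PSS} for this description and for background on matrix convex sets.

Fix a convex body $K\subseteq\bR^d$. Let $V=\bR\times\bR^d$, let $e\in V^*$ be the first coordinate, and write $\hat x=(1,x)$ for $x\in\bR^d$. The cone over $K$ is
\[
    C=\{t\hat x: t\geq0,\ x\in K\}.
\]
It is \emph{proper}, meaning that it is closed and convex, contains no line, and has non-empty interior. The dual cone $C^*$ is proper as well. We identify it with the affine functions that are non-negative on $K$, and write $f(x)$ for $f(\hat x)$. For $v\in V$ and $f\in V^*$, the symbol $v\otimes f$ stands for the map $w\mapsto f(w)v$.

Three convex cones of linear maps on $V$ will be used.
\begin{enumerate}[{\rm (i)}]
    \item The cone $\cP$ consists of all $T$ with $T(C)\subseteq C$.
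    \item The cone $\cQ$ consists of all products $T=BA$, where $n$ is arbitrary and the linear maps $A:V\to\bH_n$ and $B:\bH_n\to V$ satisfy $A(C)\subseteq\bH_n^+$ and $B(\bH_n^+)\subseteq C$.
    \item The cone $\cE$ consists of all finite sums of maps $\hat v\otimes f$ with $v\in K$ and $f\in C^*$.
\end{enumerate}
Block diagonal matrices show that $\cQ$ is closed under addition, and so $\cE\subseteq\cQ\subseteq\cP$. For $T\in\cP$, put
\[
    \|T\|_K=\max_{x\in K}e(T\hat x).
\]
For $c\in K$ and $\alpha\geq1$, the homothety $x\mapsto c+\alpha^{-1}(x-c)$ corresponds to the linear map
\[
    D_{c,\alpha}=\frac1\alpha\left(I+(\alpha-1)\,\hat c\otimes e\right).
\]
It satisfies
\begin{equation}\label{eq:pairing}
    \alpha\tr(D_{c,\alpha}T)=\tr T+(\alpha-1)e(T\hat c).
\end{equation}

We rely on three classical theorems. The Perron--Frobenius theorem says that if a linear map $T$ preserves a proper cone, then its spectral radius $\rho(T)$ is an eigenvalue, with an eigenvector in the cone \cite[Chapter 1]{BP}. The minimax theorem says that $\max_x\min_yF(x,y)=\min_y\max_xF(x,y)$ when $F$ is continuous and separately affine on a product of two compact convex sets \cite{Sio}. Kadison's inequality says that $\Phi(X)^2\leq\Phi(X^2)$ whenever $\Phi$ is a unital positive map between matrix algebras and $X$ is self-adjoint \cite{Kad}. We also use the elementary fact that a compact subset of an affine hyperplane missing the origin generates a closed convex cone.

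\section{The dilation constant of a convex body}\label{s:main}

\subsection{The universal bound}\label{ss:universal}

Our aim here is to find $c\in K$ for which $D_{c,d}$ lies in $\cE$. The dilation can then be written down directly. We begin with a lower bound on traces.

\begin{lemma}\label{l:trace}
    Every $T\in\cP$ satisfies $\rho(T)\leq\|T\|_K$ and $-\tr T\leq(d-1)\rho(T)$.
\end{lemma}

\begin{proof}
    The Perron--Frobenius theorem gives $x\in K$ with $T\hat x=\rho(T)\hat x$. Hence $\rho(T)=e(T\hat x)\leq\|T\|_K$. Each of the other $d$ eigenvalues has real part at least $-\rho(T)$, so that $\tr T\geq\rho(T)-d\rho(T)$.
\end{proof}

The point at which $\|T\|_K$ is attained depends on $T$. The next lemma replaces it with one point that serves every $T$.

\begin{lemma}\label{l:centre}
    Let $\cR\subseteq\cP$ be a non-zero convex cone and let $\alpha\geq1$. The following are equivalent.
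    \begin{enumerate}[{\rm (i)}]
        \item We have $-\tr T\leq(\alpha-1)\|T\|_K$ for all $T\in\cR$.
        \item There is $c\in K$ such that $\tr(D_{c,\alpha}T)\geq0$ for all $T\in\cR$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Equation (\ref{eq:pairing}) shows that (ii) implies (i). For the converse, we may pass to the closure of $\cR$. Fix an interior point $x_0$ of $K$, and choose $\lambda>0$ with $\lambda\hat x_0-\hat x\in C$ for all $x\in K$. Then $\|T\|_K\leq\lambda e(T\hat x_0)$ for $T\in\cP$. It follows that
    \[
        \cR_1=\{T\in\cR:e(T\hat x_0)=1\}
    \]
    is a compact convex set that generates $\cR$. By the minimax theorem,
    \[
        \max_{c\in K}\min_{T\in\cR_1}\big(\tr T+(\alpha-1)e(T\hat c)\big)=\min_{T\in\cR_1}\big(\tr T+(\alpha-1)\|T\|_K\big)\geq0.
    \]
    A maximizing point $c$ satisfies (ii).
\end{proof}

\begin{proposition}\label{p:partition}
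    There are points $c,v_1,\ldots,v_r\in K$ and affine functions $f_1,\ldots,f_r$, non-negative on $K$, such that $r\leq(d+1)^2$ and
    \begin{equation}\label{eq:partition}
        \sum_{j=1}^rf_j(x)=1,\qquad\sum_{j=1}^rf_j(x)v_j=c+\frac1d(x-c),\qquad x\in\bR^d.
    \end{equation}
\end{proposition}

\begin{proof}
    By Lemmas \ref{l:trace} and \ref{l:centre}, there is $c\in K$ with $\tr(D_{c,d}T)\geq0$ for every $T\in\cP$. Fix an interior point $x_0$ of $K$. The cone $\cE$ is generated by the maps $\hat v\otimes f$ with $v\in K$, $f\in C^*$ and $f(x_0)=1$. These form a compact subset of the hyperplane $\{S:e(S\hat x_0)=1\}$, so $\cE$ is closed. Since
    \[
        \tr((\hat v\otimes f)T)=f(T\hat v),
    \]
    the dual of $\cE$ under the trace pairing is $\cP$. The bipolar theorem now gives $D_{c,d}\in\cE$. By Carath\'eodory's theorem for cones, $D_{c,d}=\sum_{j=1}^r\hat v_j\otimes f_j$ with $r\leq(d+1)^2$. Evaluating at $\hat x$ gives (\ref{eq:partition}).
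\end{proof}

\begin{proof}[Proof of Theorem \ref{t:a}]
    Take $c$, $v_j$ and $f_j$ from Proposition \ref{p:partition}, and put $w_j=c+d(v_j-c)$. Then $\sum_jf_j(x)w_j=x$ for all $x\in\bR^d$. If $X$ has numerical range in $K$, then the operators $f_j(X)$ are positive and sum to $I$. Therefore,
    \[
        U:\cH\longrightarrow\cH^{\oplus r},\qquad h\longmapsto\big(f_j(X)^{1/2}h\big)_{j=1}^r,
    \]
    is an isometry. Let $Z_i$ act on the $j$-th summand as the scalar $(w_j)_i$. These operators commute, their joint spectrum is $\{w_1,\ldots,w_r\}\subseteq c+d(K-c)$, and
    \[
        U^*Z_iU=\sum_{j=1}^r(w_j)_if_j(X)=X_i.
    \]
    It remains to identify $\cH$ with $U\cH$.
\end{proof}

We record the consequences for positive maps and for linear matrix inequalities. The second one bounds the error of the matricial relaxation of \cite{HKM} for an arbitrary convex body.

\begin{corollary}\label{c:applications}
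    Let $d\geq1$.
    \begin{enumerate}[{\rm (i)}]
        \item Every operator system $\cS$ of dimension $d+1$ has a state $\omega$ such that $\frac1d\Phi+(1-\frac1d)\omega(\cdot)I$ is completely positive for every unital positive map $\Phi:\cS\to B(\cH)$.
        \item Every convex body $K\subseteq\bR^d$ contains a point $c$ with the following property. If an affine map $\Lambda:\bR^d\to\bH_n$ is positive semidefinite on $K$, then $\Lambda(c+\frac1d(X-c))\geq0$ for all $X\in\Wmax(K)$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    (i): Choose a self-adjoint basis $1,s_1,\ldots,s_d$ of $\cS$. Evaluation at $(s_1,\ldots,s_d)$ identifies the state space with a convex body $K$, and $X=(\Phi(s_i))_i$ has numerical range in $K$. Let $\omega$ and $\omega_j$ be the states corresponding to $c$ and $v_j$ in Proposition \ref{p:partition}. By (\ref{eq:partition}), the map in question is $\sum_j\omega_j(\cdot)f_j(X)$, which is completely positive.

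    (ii): By (\ref{eq:partition}), the matrix in question is $\sum_j\Lambda(v_j)\otimes f_j(X)$.
\end{proof}

The lower bounds in this paper come from anticommuting matrices, as in \cite{DDSS,PSS}. We include the argument to show that it does not depend on the centre.

\begin{lemma}\label{l:clifford}
    Let $t_1,\ldots,t_d\geq0$. If $\operatorname{diag}(t_1,\ldots,t_d)\bB_d\subseteq K\subseteq\bB_d$, then $\theta_*(K)\geq\sum_it_i$. In particular, every ellipsoid in $\bR^d$ has dilation constant $d$.
\end{lemma}

\begin{proof}
    Let $\gamma_1,\ldots,\gamma_d$ be pairwise anticommuting self-adjoint unitary matrices of trace zero, and let $\tau$ be the normalized trace. The matrix $\gamma(x)=\sum_ix_i\gamma_i$ has norm $|x|$. Hence $(\gamma_i)_i\in\Wmax(\bB_d)$ and $X=(t_i\gamma_i)_i\in\Wmax(K)$. If $X\in\Wmin(x+\alpha K)$, then $X=\sum_j(x+\alpha v_j)\otimes P_j$ with $v_j$ and $P_j$ as in (\ref{eq:wmin}). Consequently,
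    \[
        \sum_it_i=\sum_i\tau(X_i\gamma_i)=\tau(\gamma(x))+\alpha\sum_j\tau(P_j\gamma(v_j))\leq\alpha.
    \]
    The last assertion follows from Theorem \ref{t:a} and affine invariance.
\end{proof}

\subsection{A trace formula}\label{ss:formula}

Theorem \ref{t:a} was proved by testing against all of $\cP$. This cannot distinguish the ball from other symmetric bodies, since the reflection of any such body gives equality in Lemma \ref{l:trace}. The exact value of $\theta_*(K)$ is obtained by testing against $\cQ$.

\begin{theorem}\label{t:formula}
    For every convex body $K$,
    \[
        \theta_*(K)=1+\sup\left\{\frac{-\tr T}{\|T\|_K}:T\in\cQ,\ T\neq0\right\}.
    \]
\end{theorem}

\begin{proof}
    The supremum is non-negative, as one sees from $T=\hat v\otimes f$ where a non-zero $f\in C^*$ vanishes at a boundary point $v$ of $K$. Fix $c\in K$ and $\alpha\geq1$, and write $D=D_{c,\alpha}$. By Lemma \ref{l:centre}, it is enough to prove that
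    \begin{equation}\label{eq:inclusion}
        \Wmax(K)\subseteq\Wmin(c+\alpha(K-c))
    \end{equation}
    holds if and only if $\tr(DT)\geq0$ for all $T\in\cQ$.

    For $X\in\bH_n^d$, define $B_X:\bH_n\to V$ by
    \[
        B_X(P)=(\tr P,\tr(PX_1),\ldots,\tr(PX_d)).
    \]
    Then $X\in\Wmax(K)$ if and only if $B_X(\bH_n^+)\subseteq C$. Moreover, $DB_X=B_Y$ for $Y=c+\alpha^{-1}(X-c)$. Let $\Gamma_n$ be the convex cone generated by the maps $P\mapsto\tr(PQ)\hat v$, where $v\in K$ and $Q\in\bH_n^+$ has trace one. This cone is closed, since its generators form a compact subset of the hyperplane $\{S:e(S(I))=1\}$. By (\ref{eq:wmin}), the tuple $X$ belongs to the right-hand side of (\ref{eq:inclusion}) exactly when $DB_X\in\Gamma_n$.

    The trace pairing of the generator above with a linear map $A:V\to\bH_n$ is $\tr(A(\hat v)Q)$. So, the dual cone of $\Gamma_n$ consists of those $A$ with $A(C)\subseteq\bH_n^+$. By the bipolar theorem, (\ref{eq:inclusion}) holds if and only if $\tr(DB_XA)\geq0$ for all such $A$ and all $X\in\Wmax(K)$ of matching size.

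    It remains to see that the products $B_XA$ are dense in $\cQ$. Given $BA\in\cQ$, write $e(B(P))=\tr(GP)$ with $G\geq0$. Adding a small positive multiple of $\tr(\cdot)\hat c$ to $B$ makes $G$ invertible. Replacing $A$ by $G^{1/2}A(\cdot)G^{1/2}$ and $B$ by $B(G^{-1/2}\cdot G^{-1/2})$ then preserves the product and arranges that $e\circ B=\tr$. Such a map $B$ equals $B_X$ for some $X\in\Wmax(K)$.
\end{proof}

We will apply the formula to factorizations of a convenient kind. Call a factorization $T=BA$ as in the definition of $\cQ$ \emph{regular} if $A$ is injective, $B$ is surjective, $A$ sends $C\setminus\{0\}$ to positive definite matrices, and $B$ sends $\bH_n^+\setminus\{0\}$ to the interior of $C$. The following is proved in Appendix \ref{s:regular}.

\begin{lemma}\label{l:regular}
    Maps with a regular factorization are dense in $\cQ$ and have positive spectral radius. If $T$ is such a map and $\rho(T)=1$, then there are an interior point $u$ of $C$, a functional $\phi$ that is strictly positive on $C\setminus\{0\}$, and a regular factorization $T=BA$ such that
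    \[
        Tu=u,\qquad\phi\circ T=\phi,\qquad e(u)=\phi(u)=1,\qquad\phi\circ B=\tr,\qquad\tr\circ A=\phi.
    \]
    In particular, $\sigma=A(u)$ is positive definite with trace one, $B(\sigma)=u$, and $AB$ is a positive trace-preserving map that fixes $\sigma$.
\end{lemma}

\subsection{Extremal bodies}\label{ss:extremal}

We now prove Theorem \ref{t:b}. The idea is that a map whose trace is nearly as negative as possible acts almost as a reflection on a suitable base of $C$. Its factorization then forces that base to be almost round.

Let $T$, $A$, $B$, $u$, $\phi$ and $\sigma$ be as in Lemma \ref{l:regular}, and put
\begin{equation}\label{eq:base}
    E=\ker\phi,\qquad K'=\{y\in E:u+y\in C\},\qquad L=T|_E.
\end{equation}
Then $K'$ is a convex body in the $d$-dimensional space $E$, with the origin in its interior. We also have $L(K')\subseteq K'$ and $\tr L=\tr T-1$.

\begin{proposition}\label{p:euclid}
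    There is an inner product on $E$ for which the following hold, where $h(w)=\max_{y\in K'}\langle w,y\rangle$.
    \begin{enumerate}[{\rm (i)}]
        \item The map $L$ is a contraction.
        \item We have $h(w)h(-w)\geq1$ for every unit vector $w$.
        \item If $s>0$ and both $y$ and $-y/s$ lie in $K'$, then $|Ly|^2\leq s$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Extend each $f\in E^*$ to $V$ by $f(u)=0$, and define $X_f\in\bH_n$ by
    \[
        \tr(PX_f)=f(B(P)),\qquad P\in\bH_n.
    \]
    Then $\tr(\sigma X_f)=0$. As $B$ is surjective and $\sigma$ is positive definite, the formula $|f|^2=\tr(\sigma X_f^2)$ defines a Euclidean norm on $E^*$. We give $E$ the dual norm.

    (i): Let $\Phi$ be the adjoint of $AB$ with respect to the trace, extended to all matrices by complex linearity. It is unital and positive, and it satisfies $\tr(\sigma\Phi(\cdot))=\tr(\sigma\,\cdot)$. Furthermore,
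    \[
        \tr(P\Phi(X_f))=f(BAB(P))=(f\circ T)(B(P)),
    \]
    so that $\Phi(X_f)=X_{f\circ L}$. Kadison's inequality gives
    \[
        |f\circ L|^2=\tr(\sigma\Phi(X_f)^2)\leq\tr(\sigma\Phi(X_f^2))=|f|^2.
    \]

    (ii): Let $f=\langle w,\cdot\rangle$. If $P\geq0$ has trace one, then $B(P)\in u+K'$. Hence the spectrum of $X_f$ lies in $[-h(-w),h(w)]$. As in the Bhatia--Davis inequality \cite{BD}, we obtain
    \[
        0\leq\tr\big(\sigma(h(w)I-X_f)(X_f+h(-w)I)\big)=h(w)h(-w)-1.
    \]

    (iii): Let $|f|=1$. For $z\in K'$, the matrix $A(u+z)$ is positive with trace one, and $\tr(A(u+z)X_f)=f(Lz)$. By the Cauchy--Schwarz inequality, the affine function $q(z)=\tr(A(u+z)X_f^2)$ satisfies $q(z)\geq f(Lz)^2$ on $K'$. Therefore,
    \[
        1=q(0)=\frac{q(y)+sq(-y/s)}{1+s}\geq\frac{1+s^{-1}}{1+s}f(Ly)^2=\frac{f(Ly)^2}{s}.
    \]
    Now take the supremum over $f$.
\end{proof}

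These three properties are enough to compare $K'$ with a ball. The argument is elementary and appears in Appendix \ref{s:round}.

\begin{lemma}\label{l:round}
    Give $E$ the inner product of Proposition \ref{p:euclid}, and put $R=\max_{y\in K'}|y|$. Then $K'$ contains the ball of radius $R^{-1}$ about the origin. If $0<\eps<\frac1{12}$ and $\tr L\leq-d+\eps$, then $\langle Ly,y\rangle\leq0$ for all $y\in E$, and
    \[
        R^{-2}\geq1-10\eps.
    \]
\end{lemma}

The bodies $K$ and $K'$ are only projectively equivalent. The last step is to show that the projective map between them is nearly affine, and this is where the denominator $\|T\|_K$ in Theorem \ref{t:formula} is used.

\begin{proof}[Proof of Theorem \ref{t:b}]
    The case $d=1$ is contained in Theorem \ref{t:a}, so let $d\geq2$. We claim that
    \begin{equation}\label{eq:claim}
        \delta(K)^{-1}\geq1-12\eps\qquad\text{whenever}\quad0<\eps<\tfrac1{12}\quad\text{and}\quad\theta_*(K)>d-\eps.
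    \end{equation}
    By Theorem \ref{t:formula} and Lemma \ref{l:regular}, there is a map $T$ with a regular factorization such that $\rho(T)=1$ and $-\tr T>(d-1-\eps)\|T\|_K$. Lemma \ref{l:trace} gives $\|T\|_K\geq1$ and $-\tr T\leq d-1$. In the notation of (\ref{eq:base}), we conclude that
    \[
        \tr L<-d+\eps\qquad\text{and}\qquad\|T\|_K\leq\frac{d-1}{d-1-\eps}\leq\frac1{1-\eps}.
    \]
    In particular, Lemma \ref{l:round} applies.

    Choose $a\in E$ with $e(u+y)=1+\langle a,y\rangle$ for all $y\in E$. If $a\neq0$, then $y=-a/(R|a|)$ lies in $K'$ and satisfies $\langle a,Ly\rangle\geq0$. Hence
    \[
        1\leq e(T(u+y))\leq\|T\|_K\,e(u+y)\leq\frac{1-|a|/R}{1-\eps}.
    \]
    So $|a|\leq\eps R$, and this is also true when $a=0$.

    Let $p$ be the Minkowski functional of $K'$. Then $C=\{tu+z:z\in E,\ p(z)\leq t\}$ and $R^{-1}|z|\leq p(z)\leq R|z|$. The map $z\mapsto(1-\langle a,z\rangle)u+z$ is an affine bijection of $E$ onto the hyperplane $\{e=1\}$. It identifies $K$ with
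    \[
        \{z\in E:p(z)+\langle a,z\rangle\leq1\}.
    \]
    Since $(R^{-1}-\eps R)|z|\leq p(z)+\langle a,z\rangle\leq(1+\eps)R|z|$, we find that
    \[
        \frac1{\delta(K)}\geq\frac{R^{-2}-\eps}{1+\eps}\geq\frac{1-11\eps}{1+\eps}\geq1-12\eps.
    \]
    This proves (\ref{eq:claim}).

    By Theorem \ref{t:a}, the number $d-\theta_*(K)$ is non-negative. If it is at least $\frac1{12}$, then the inequality of Theorem \ref{t:b} is immediate. Otherwise, let $\eps$ decrease to $d-\theta_*(K)$ in (\ref{eq:claim}). Finally, $\theta_*(K)=d$ forces $\delta(K)=1$, so that $K$ is an ellipsoid. The converse is part of Lemma \ref{l:clifford}.
\end{proof}

Cutting two small caps from the ball shows that the dependence on $\delta(K)$ has the right order.

\begin{proposition}\label{p:rate}
    Let $d\geq2$ and $0<t\leq\frac14$. The body $K=\{x\in\bB_d:|x_1|\leq1-t\}$ satisfies $1<\delta(K)\leq(1-t)^{-1}$ and
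    \[
        \theta_*(K)\geq d-2\left(1-\frac1{\delta(K)}\right).
    \]
\end{proposition}

\begin{proof}
    The upper bound on $\delta=\delta(K)$ is clear, and Lemma \ref{l:clifford} gives $\theta_*(K)\geq d-t$. Let $\|\cdot\|$ be the norm with unit ball $K$. As $K$ is symmetric, there is a Euclidean norm $\nu$ with $\nu\leq\|\cdot\|\leq\delta\nu$. Let $b_1,b_2$ be the first two standard basis vectors. Both vectors $(b_1\pm b_2)/\sqrt2$ lie in $K$, so the parallelogram law gives
    \[
        2\geq\nu(b_1)^2+\nu(b_2)^2\geq\frac{(1-t)^{-2}+1}{\delta^2}\geq\frac{2}{(1-t)\delta^2}.
    \]
    Therefore $\delta^{-1}\leq\sqrt{1-t}\leq1-t/2$, which yields both remaining assertions.
\end{proof}

\subsection{Polytopes}\label{ss:polytopes}

For Theorem \ref{t:c}, we use a different inner product, in which any two vectors of $C$ make a non-obtuse angle. A very negative trace then forces each vector of $C$ to be an almost sparse combination of extreme rays. We play this against a Gaussian average, using the usual thresholding estimate for sparse vectors.

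\begin{proposition}\label{p:rays}
    Put $m=d+1$. If $K$ is a polytope with $N$ vertices, then every $T\in\cQ$ satisfies
    \[
        -\tr T\leq\left(1-\frac1{72\log(4N/m)}\right)m\,\rho(T).
    \]
\end{proposition}

\begin{proof}
    By continuity and scaling, we may assume that $T=BA$ is as in Lemma \ref{l:regular}. Define $J:V\to\bH_n$ and $S:\bH_n\to V$ by
    \[
        Jv=\sigma^{-1/4}A(v)\sigma^{-1/4},\qquad SP=B(\sigma^{1/4}P\sigma^{1/4}).
    \]
    Then $T=SJ$. The map $\Psi=JS$ and its Hilbert--Schmidt adjoint both preserve $\bH_n^+$ and fix $\sigma^{1/2}$. So $\Psi^*\Psi$ preserves the order interval $[-\sigma^{1/2},\sigma^{1/2}]$, which is a bounded neighbourhood of zero. Its powers are therefore bounded. As $\Psi^*\Psi$ is self-adjoint, it follows that $\Psi$ is a contraction for $\|\cdot\|_2$.

    Give $V$ the Euclidean norm $|v|=\|Jv\|_2$. Then $S$ and $T$ are contractions, and $\langle v,w\rangle=\tr(Jv\,Jw)\geq0$ for all $v,w\in C$. Put $\eta=1+m^{-1}\tr T$, so that $\eta\geq0$. We must show that $\eta\geq1/(72\log(4N/m))$. Since $N\geq m$, we may assume that $\eta\leq1$. Note that
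    \[
        \|I+T\|_2^2=m+2\tr T+\|T\|_2^2\leq2m\eta.
    \]

    Let $b_1,\ldots,b_N$ be unit vectors generating $C$, and write a vector $y\in C$ as $y=\sum_ip_ib_i$ with $p_i\geq0$. Let $F=\sum_ip_i\langle b_i,\cdot\rangle b_i$. Since $0\leq\langle b_i,b_j\rangle\leq1$, we have
    \[
        |y|^2=\sum_{i,j}p_ip_j\langle b_i,b_j\rangle\geq\sum_{i,j}p_ip_j\langle b_i,b_j\rangle^2=\|F\|_2^2\geq\sum_ip_i^2.
    \]
    Also, $Tb_i\in C$ gives $\langle(I+T)b_i,b_i\rangle\geq1$, and so
    \[
        \sum_ip_i\leq\tr((I+T)F)\leq\sqrt{2m\eta}\,|y|.
    \]
    For $g\in V$ and $t\geq0$, we use $\langle g,b_i\rangle\leq t+(\langle g,b_i\rangle-t)_+$ to deduce that
    \begin{equation}\label{eq:sparse}
        \langle g,y\rangle\leq|y|\left(t\sqrt{2m\eta}+\Big(\sum_i(\langle g,b_i\rangle-t)_+^2\Big)^{1/2}\right),\qquad y\in C.
    \end{equation}

    Now let $g$ be a standard Gaussian vector in $V$. Decompose $Jg=(Jg)_+-(Jg)_-$ into its positive and negative parts, and put $y(g)=S((Jg)_-)\in C$. Then $Tg=y(-g)-y(g)$. By the symmetry of $g$,
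    \[
        (1-\eta)m=-\bE\langle g,Tg\rangle=2\,\bE\langle g,y(g)\rangle\qquad\text{and}\qquad\bE|y(g)|^2\leq\bE\|(Jg)_-\|_2^2=\frac m2.
    \]
    In addition,
    \[
        \bE(\langle g,b_i\rangle-t)_+^2=\frac1{\sqrt{2\pi}}\int_0^\infty s^2e^{-(s+t)^2/2}\,ds\leq\frac12e^{-t^2/2}.
    \]
    Combining these with (\ref{eq:sparse}) and the Cauchy--Schwarz inequality gives
    \[
        (1-\eta)m\leq2mt\sqrt\eta+\sqrt{mNe^{-t^2/2}}.
    \]
    Choose $t^2=2\log(4N/m)$, so that $t\geq1$ and the last term equals $m/2$. We arrive at
    \[
        \tfrac12\leq\eta+2t\sqrt\eta\leq3t\sqrt\eta,
    \]
    whence $\eta\geq1/(36t^2)$, as required.
\end{proof}

The examples for Theorem \ref{t:c} are joins. Let $K_1\subseteq\bR^{d_1}$ and $K_2\subseteq\bR^{d_2}$ be convex bodies, with cones $C_1,C_2$ and first coordinates $e_1,e_2$. Their \emph{join} $K_1\vee K_2$ is the base $\{e_1+e_2=1\}$ of the cone $C_1\oplus C_2$. It has dimension $d_1+d_2+1$. For polytopes, the numbers of vertices add under joins, and so do the numbers of facets.

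\begin{proposition}\label{p:join}
    We have $\theta_*(K_1\vee K_2)=\theta_*(K_1)+\theta_*(K_2)-1$.
\end{proposition}

\begin{proof}
    Write $K=K_1\vee K_2$, and let $\cQ_j$ be the cone $\cQ$ associated with $K_j$. If $T\in\cQ$, then its diagonal blocks $T_j$ lie in $\cQ_j$ and satisfy $\|T_j\|_{K_j}\leq\|T\|_K$. By Theorem \ref{t:formula},
    \[
        -\tr T=-\tr T_1-\tr T_2\leq(\theta_*(K_1)+\theta_*(K_2)-2)\|T\|_K.
    \]
    Conversely, if $T_j\in\cQ_j$ and $\|T_j\|_{K_j}=1$, then $T_1\oplus T_2\in\cQ$ and $\|T_1\oplus T_2\|_K=1$. Applying Theorem \ref{t:formula} to $K$ gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:c}]
    (i): The bound increases with $N$, so we may take $N$ to be the exact number of vertices or of facets. The conclusion of Proposition \ref{p:rays} also holds when $K$ has $N$ facets. Indeed, $C^*$ is then isomorphic to the cone over a polytope with $N$ vertices. If $T=BA\in\cQ$, then $T^*=A^*B^*$ is a factorization of the same kind for $C^*$, and $T^*$ has the same trace and spectral radius as $T$. In both cases, Lemma \ref{l:trace} and Theorem \ref{t:formula} give
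    \[
        \theta_*(K)\leq d+2-\frac{d+1}{72\log(4N/(d+1))}\leq d+2-\frac{d}{72\log(4N/d)}.
    \]

    (ii): Choose a maximal $\sqrt{2/k}$-separated subset of the unit sphere of $\bR^k$, and let $Q$ be its convex hull. Comparing volumes shows that this subset has at most $(1+\sqrt{2k})^k$ points. By maximality, every unit vector has inner product at least $1-1/k$ with one of them. Hence
    \[
        (1-1/k)\bB_k\subseteq Q\subseteq\bB_k,
    \]
    and Lemma \ref{l:clifford} gives $\theta_*(Q)\geq k-1$. Let $K$ be the join of $\ell$ copies of $Q$. It has dimension $d$ and at most $\ell(1+\sqrt{2k})^k$ vertices. Since $d\geq\ell k$, Proposition \ref{p:join} yields
    \[
        \theta_*(K)\geq1+\ell(k-2)=d+2-3\ell\geq d-\frac{3d}{k}.
    \]
    For facets, replace $Q$ by the scaled polar $(1-1/k)Q^\circ$, which lies between the same two balls.
\end{proof}

\appendix

\section{Regular factorizations}\label{s:regular}

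Here we verify the normal form that was used for Theorems \ref{t:b} and \ref{t:c}.

\begin{proof}[Proof of Lemma \ref{l:regular}]
    Let $T=BA\in\cQ$, with $A:V\to\bH_n$. Choose a basis $f_0,\ldots,f_d$ of $V^*$ inside $C^*$ and a basis $v_0,\ldots,v_d$ of $V$ inside $C$. For $s>0$, define
    \[
        A'(v)=A(v)\oplus s\operatorname{diag}(f_0(v),\ldots,f_d(v)),\qquad B'(P)=B(P')+\sum_{j=0}^dP''_{jj}v_j,
    \]
    where $P'$ and $P''$ are the two diagonal blocks of $P\in\bH_{n+d+1}$. These maps respect the cones, $A'$ is injective, $B'$ is surjective, and
    \[
        B'A'=T+s\sum_{j=0}^dv_j\otimes f_j.
    \]
    Next, fix an interior point $x_0$ of $K$. Add $t\,e(\cdot)I$ to $A'$ and $t\tr(\cdot)\hat x_0$ to $B'$. Injectivity and surjectivity persist for small $t>0$, so the resulting factorization is regular. Its product approaches $T$ when we let $t$ and then $s$ tend to zero. This proves density.

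    If $T=BA$ is regular, then $T$ sends $C\setminus\{0\}$ to the interior of $C$. Thus $\rho(T)>0$, and the Perron--Frobenius eigenvector $u$ is an interior point of $C$. Suppose that $\rho(T)=1$, and scale $u$ so that $e(u)=1$. The Perron--Frobenius theorem for $T^*$ gives a non-zero $\phi\in C^*$ with $\phi\circ T=\phi$. Since $\phi$ is strictly positive on the interior of $C$, we have $\phi(v)=\phi(Tv)>0$ for $v\in C\setminus\{0\}$. Scale $\phi$ so that $\phi(u)=1$.

    Regularity now gives $\phi(B(P))=\tr(GP)$ for a positive definite matrix $G$. Replace $A$ by $G^{1/2}A(\cdot)G^{1/2}$ and $B$ by $B(G^{-1/2}\cdot G^{-1/2})$. The new factorization is regular and satisfies $\phi\circ B=\tr$. Consequently, $\tr\circ A=\phi\circ T=\phi$. The assertions about $\sigma$ follow from these identities.
\end{proof}

\section{Approximate reflections}\label{s:round}

We finish by proving Lemma \ref{l:round}. Proposition \ref{p:euclid} bounds the radius of $K'$ in terms of its asymmetry. We will use the map $L$ to bound the asymmetry in terms of the radius, and then combine the two estimates.

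\begin{proof}[Proof of Lemma \ref{l:round}]
    On the unit sphere we have $h\leq R$, and therefore $h\geq R^{-1}$ by Proposition \ref{p:euclid} (ii). So $K'$ contains the ball of radius $R^{-1}$, and $R\geq1$.

    Put $M=I+L$. Since $L$ is a contraction, the quadratic form $\langle My,y\rangle$ is non-negative. Its trace is at most $\eps$, so $\langle My,y\rangle\leq\eps|y|^2$. It follows that
    \begin{equation}\label{eq:reflection}
        \langle Ly,y\rangle\leq-(1-\eps)|y|^2\qquad\text{and}\qquad|Ly|\geq(1-\eps)|y|.
    \end{equation}
    Moreover,
    \[
        |My|^2=|y|^2+2\langle Ly,y\rangle+|Ly|^2\leq2\langle My,y\rangle\leq2\eps|y|^2.
    \]

    Fix a unit vector $w$, and choose $z\in K'$ with $\langle-w,z\rangle=h(-w)$. Write $z=-h(-w)w+z'$ with $z'$ orthogonal to $w$. Then $|z'|^2\leq R^2-R^{-2}$. As $Lz\in K'$, we obtain
    \begin{align*}
        h(w)\geq\langle w,Lz\rangle&=h(-w)-h(-w)\langle w,Mw\rangle+\langle w,Mz'\rangle\\
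        &\geq(1-\eps)h(-w)-R^{-1}\sqrt{2\eps(R^4-1)}.
    \end{align*}
    Since $R^{-1}\leq h(w)$, this shows that $h(-w)\leq sh(w)$, where
    \[
        s=\frac{1+\sqrt{2\eps(R^4-1)}}{1-\eps}.
    \]
    The unit vector $w$ was arbitrary, so $-K'\subseteq sK'$.

    Apply Proposition \ref{p:euclid} (iii) to a point $y\in K'$ with $|y|=R$. Together with (\ref{eq:reflection}), this gives $(1-\eps)^2R^2\leq s$. By the arithmetic--geometric mean inequality,
    \[
        (1-3\eps)R^2\leq(1-\eps)^3R^2\leq1+\sqrt{2\eps(R^2+1)(R^2-1)}\leq1+\frac{R^2-1}{2}+\eps(R^2+1).
    \]
    Rearranging gives $(1-8\eps)R^2\leq1+2\eps$. Therefore,
    \[
        R^{-2}\geq\frac{1-8\eps}{1+2\eps}\geq1-10\eps.\qedhere
    \]
\end{proof}

\end{document}
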